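\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\Mean}{\mathcal M}

\begin{document}

\title[The Zalcwasser--Salem problem]{The Zalcwasser--Salem Problem on Strong
Summability for Arbitrary Subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A problem going back to Zalcwasser and Salem asks along which sequences $(a_k)$
the strong means $N^{-1}\sum_{k\leq N}|S_{a_k}f-f|^q$ of a Fourier series tend
to zero. For convex sequences it was solved by Carleson and by
Zagorodni\u{\i} and Trigub. We treat arbitrary increasing sequences. For
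$q>2$, and also for exponential and more general means, we give an explicit
necessary and sufficient condition for uniform convergence on $C(\mathbb T)$.
For every $q\geq1$ we give such a condition for convergence at all
$L^2$-Lebesgue points. When $1\leq q\leq2$, the latter condition holds exactly
when uniform convergence survives every change of the gaps $a_k-a_{k-1}$ by
bounded factors. In this range uniform convergence along a single sequence is
not determined by the asymptotic size of its gaps.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a real integrable function on $\mathbb T=[-\pi,\pi)$, and put
$\varphi_x(t)=f(x+t)+f(x-t)-2f(x)$. The Fourier partial sums of $f$ satisfy
\begin{equation*}
 S_nf(x)-f(x)=\frac1{2\pi}\int_0^\pi\varphi_x(t)D_n(t)\,dt,
 \qquad D_n(t)=\frac{\sin((n+1/2)t)}{\sin(t/2)}.
\end{equation*}
We call $x$ an $L^r$-Lebesgue point of $f\in L^r(\mathbb T)$ if
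\begin{equation*}
 \lim_{h\to0+}\frac1h\int_{-h}^h|f(x+t)-f(x)|^r\,dt=0.
\end{equation*}
A \emph{sequence} will always mean a strictly increasing sequence
$(a_k)_{k\geq1}$ of positive integers. We set $a_0=0$ and write
$\Delta a_k=a_k-a_{k-1}$ for its gaps.

Given an increasing function $\Phi$, we consider the relation
\begin{equation}
 \frac1N\sum_{k=1}^N\Phi\bigl(|S_{a_k}f(x)-f(x)|\bigr)\longrightarrow0,
 \qquad N\to\infty.
 \label{strong}
\end{equation}
For $\Phi(t)=t^q$ with $q\geq1$, it implies
\begin{equation}
 \frac1N\sum_{k=1}^NS_{a_k}f(x)\longrightarrow f(x).
 \label{ordinary}
\end{equation}
In 1913, Hardy and Littlewood \cite{HL} proved \eqref{strong} at
$L^2$-Lebesgue points for $a_k=k$ and $\Phi(t)=t^2$. Zalcwasser \cite{Zal}
began the study of means along other sequences, and Salem \cite{Sal} took up
the strong means of continuous functions. Their work leads to the following
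question.

\begin{problem}
Describe the sequences $(a_k)$ for which \eqref{strong} holds
\begin{enumerate}
 \item[(i)] uniformly, for every $f\in C(\mathbb T)$;
 \item[(ii)] at every $L^2$-Lebesgue point of every $f\in L^2(\mathbb T)$.
\end{enumerate}
\end{problem}

Two cases of (i) are well understood. For convex sequences and $\Phi(t)=t^q$,
the answer is $\log a_N=O(N^{\min(1/2,1/q)})$; see Zagorodni\u{\i} and Trigub
\cite{ZT}, Carleson's appendix \cite{Carl} to the paper of Kahane and
Katznelson \cite{KK}, and \cite[Chapter~8]{TB}. For $a_k=k$ and general $\Phi$,
Totik \cite{Tot1,Tot2} showed that the answer is $\log\Phi(t)=O(t)$ as
$t\to\infty$.

For other sequences there are sufficient conditions. Besides \cite{Sal}, we
mention the estimates of Pachulia \cite{Pach} at Lebesgue points and,
closest to the present work, the integrability theorem of Aubertin and Fournier
\cite{AF}, which is discussed after Theorem~\ref{thm2}. We know of no earlier
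explicit characterization without a regularity assumption on the sequence. The
analogue of (i) for \eqref{ordinary} was raised again in \cite{GS}.

Our criteria only involve the number of terms in dyadic intervals. Put
\begin{equation*}
 \mu_N(E)=\frac{\#\{1\leq k\leq N:a_k\in E\}}N,\qquad
 \D_j=\bigl\{[\nu2^j,(\nu+1)2^j):\nu=1,2,\ldots\bigr\},\qquad
 \D=\bigcup_{j\geq0}\D_j.
\end{equation*}
Note that the intervals $[0,2^j)$ are excluded. For $I=[\nu2^j,(\nu+1)2^j)$, let
\begin{equation*}
 \ell(I)=1+\lfloor\log_2\nu\rfloor.
\end{equation*}
This is the number of members of $\D$ that contain $I$. The first theorem
solves both parts of the problem for all powers above $2$ and for faster
growing functions such as $e^t-1$.

\begin{theorem}
\label{thm1}
Let $\Phi$ be continuous and strictly increasing on $[0,\infty)$, with
$\Phi(0)=0$. Suppose that $\Phi(t)/t^q$ is nondecreasing for large $t$, where
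$q>2$, and let $q/(q-1)<r<\infty$. For every sequence $(a_k)$, the following
are equivalent:
\begin{enumerate}
 \item[(a)] \eqref{strong} holds uniformly for every $f\in C(\mathbb T)$;
 \item[(b)] \eqref{strong} holds at every $L^r$-Lebesgue point of every
 $f\in L^r(\mathbb T)$;
 \item[(c)] for some $\varepsilon>0$,
 \begin{equation}
  \sup_{N\geq1}\ \sum_{j\geq0}\ \max_{I\in\D_j}
  \frac{\Phi(\varepsilon\ell(I))}{\ell(I)}\,\mu_N(I)<\infty.
  \label{crit1}
 \end{equation}
\end{enumerate}
If \textup{(c)} fails, then the means in \eqref{strong} are unbounded at $x=0$
for some $f\in C(\mathbb T)$.
\end{theorem}

For $\Phi(t)=t^q$, the condition reads
$\sup_N\sum_j\max_{I\in\D_j}\ell(I)^{q-1}\mu_N(I)<\infty$. Testing it on the
intervals containing $a_N$ gives the restriction $\log a_N=O(N^{1/q})$. For
$a_k=k$, condition \eqref{crit1} says that
$\sum_\ell2^{-\ell}\Phi(\varepsilon\ell)/\ell<\infty$, which is Totik's
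condition.

For $q\leq2$, the maximum in \eqref{crit1} gives way to a sum of squares. Let
$w=(w_j)_{0\leq j\leq\log_2a_N}$ be positive numbers with sum $1$, and define
on the support of $\mu_N$
\begin{equation*}
 W_{N,w}(n)=\max_{J\in\D,\ J\ni n}\ \frac1{\mu_N(J)}
 \sum_j\frac1{w_j}\sum_{I\in\D_j,\ I\subset J}\mu_N(I)^2.
\end{equation*}

\begin{theorem}
\label{thm2}
Let $\Phi(t)=t^q$ with $1\leq q\leq2$. For every sequence $(a_k)$, the
following are equivalent:
\begin{enumerate}
 \item[(a)] \eqref{strong} holds at every $L^2$-Lebesgue point of every
 $f\in L^2(\mathbb T)$;
 \item[(b)] along every sequence $(b_k)$ with $\Delta b_k\asymp\Delta a_k$,
 relation \eqref{strong} holds uniformly for every $f\in C(\mathbb T)$;
 \item[(c)] in the case $q=1$,
 \begin{equation}
  \sup_{N\geq1}\ \sum_{j\geq0}
  \Bigl(\sum_{I\in\D_j}\mu_N(I)^2\Bigr)^{1/2}<\infty,
  \label{crit2}
 \end{equation}
 and in the case $1<q\leq2$, with $s=q/(2-q)\in(1,\infty]$,
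 \begin{equation}
  \sup_{N\geq1}\ \inf_w\|W_{N,w}\|_{L^s(\mu_N)}<\infty.
  \label{crit3}
 \end{equation}
\end{enumerate}
For $q=1$, the equivalence remains true if \eqref{strong} is replaced by
\eqref{ordinary} in \textup{(a)} and \textup{(b)}.
\end{theorem}

Together, the two theorems solve part (ii) of the problem for every power
$q\geq1$. The sum in \eqref{crit2} is that of Aubertin and Fournier \cite{AF}.
They proved that a cosine series with coefficients tending to zero represents
an integrable function if this sum, formed from the absolute differences of the
coefficients, is finite. The sufficiency of \eqref{crit2} is thus in essence
theirs. For $q=1$ our contribution is its necessity for (a) and for (b).

The last theorem shows that (b) cannot be weakened to a statement about $(a_k)$
alone.

\begin{theorem}
\label{thm3}
There are sequences $(a_k)$ and $(b_k)$ such that
\begin{enumerate}
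 \item[(a)] $\Delta b_k/\Delta a_k\to1$;
 \item[(b)] $N^{-1}\sum_{k=1}^N|S_{a_k}f-f|^2\to0$ uniformly for every
 $f\in C(\mathbb T)$;
 \item[(c)] $\sup_N\bigl|N^{-1}\sum_{k=1}^NS_{b_k}f(0)\bigr|=\infty$ for some
 $f\in C(\mathbb T)$.
\end{enumerate}
\end{theorem}

Consequently, for $1\leq q\leq2$ and for the means \eqref{ordinary}, no
condition on the asymptotic size of the terms or of the gaps characterizes
uniform convergence. By Theorem~\ref{thm2}, conditions \eqref{crit2} and
\eqref{crit3} are the weakest sufficient ones that depend only on the order of
magnitude of the gaps.

Below, $p'$ is the exponent conjugate to $p$. The constants implied by
$\lesssim$ depend at most on $q$ and $r$.

\section{Proof of Theorem \ref{thm1}}

\begin{proof}
\textbf{Step 1. Reductions.}
For $\varphi\in L^1(0,\pi)$, put
\begin{equation*}
 L_n\varphi=\frac1{2\pi}\int_0^\pi\varphi(t)D_n(t)\,dt,\qquad
 \|\varphi\|_{(r)}=\sup_{0<h\leq\pi}
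 \Bigl(\frac1h\int_0^h|\varphi|^r\Bigr)^{1/r}.
\end{equation*}
Since $D_n(t)=2t^{-1}\sin nt+O(1)$ uniformly in $n$ and $0<t\leq\pi$, we have
\begin{equation}
 \pi L_n\varphi=\int_0^\pi\varphi(t)\frac{\sin nt}t\,dt+O(\|\varphi\|_1).
 \label{sine}
\end{equation}
Let $C_0$ be the space of continuous functions on $[0,\pi]$ vanishing at $0$,
with the supremum norm. Let $X_r$ be the space of $\varphi\in L^r(0,\pi)$ with
$\int_0^h|\varphi|^r=o(h)$, with the norm $\|\cdot\|_{(r)}$. Both are Banach
spaces. Given $\varphi$, define $f(t)=\varphi(|t|)/2$ for $t\neq0$ and
$f(0)=0$. Then $S_nf(0)=L_n\varphi$. This $f$ is continuous if
$\varphi\in C_0$, and has an $L^r$-Lebesgue point at $0$ if $\varphi\in X_r$.

Cosine polynomials $P$ with $P(0)=0$ are dense in $X_r$. To see this, cut off
$\varphi$ near $0$, approximate it in $L^r$ by a continuous function supported
away from $0$, and apply the Weierstrass theorem. Moreover, $L_nP=0$ for
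$n\geq\deg P$. Thus, if $x$ is an $L^r$-Lebesgue point of $f$ and $\delta>0$,
there are $\varphi$ and $n_0$ such that
\begin{equation}
 \|\varphi\|_{(r)}\leq\delta,\qquad
 S_nf(x)-f(x)=L_n\varphi\quad(n\geq n_0).
 \label{approx}
\end{equation}
If $f$ is continuous, uniform approximation of $f$ by trigonometric polynomials
gives \eqref{approx} with $n_0$ independent of $x$.

We may assume that $\Phi(t)/t^q$ is nondecreasing on all of $(0,\infty)$.
Indeed, for a large $t_0$, replace $\Phi$ on $[0,t_0]$ by
$\Phi(t_0)(t/t_0)^q$. The two functions are comparable on each half-line
$[\eta,\infty)$ with $\eta>0$, and both tend to $0$ at $0$. Hence none of the
assertions of the theorem is affected.

\medskip
\textbf{Step 2. A dyadic majorant.}
Let $1<r\leq2$, $p=r'$ and $\|\varphi\|_{(r)}\leq1$. We claim that there are
numbers $c_I\geq0$ such that
\begin{equation}
 |L_n\varphi|\leq C_1\sum_{I\in\D,\ I\ni n}c_I\quad(n\geq1),\qquad
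 \sum_{I\in\D_j}c_I^p\leq1\quad(j\geq0),
 \label{major}
\end{equation}
where $C_1$ depends only on $r$. The integral in \eqref{sine} equals
$\sum_{j\geq0}F_j(2^{-j}n)$, where
\begin{equation*}
 F_j(\xi)=\int_{\pi/2}^\pi\varphi(2^{-j}u)\frac{\sin\xi u}u\,du,
 \qquad\int_{\pi/2}^\pi|\varphi(2^{-j}u)|^r\,du\leq\pi.
\end{equation*}
As $|F_j(\xi)|\lesssim\xi$, the terms with $2^j>n$ contribute $O(1)$. For each
$\theta\in[0,1]$, the Hausdorff--Young inequality bounds the $\ell^p$ norms of
$(F_j(\nu+\theta))_\nu$ and $(F_j'(\nu+\theta))_\nu$ by a constant. Therefore
\begin{equation*}
 \sum_{\nu\geq1}\max_{[\nu,\nu+1]}|F_j|^p
 \leq\sum_{\nu\geq1}\int_0^1
 \bigl(|F_j(\nu+\theta)|+|F_j'(\nu+\theta)|\bigr)^p\,d\theta\lesssim1.
\end{equation*}
Assign the number $\max_{[\nu,\nu+1]}|F_j|$ to $[\nu2^j,(\nu+1)2^j)$, and add
$1$ when $\nu=1$. Every $n$ lies in exactly one interval with $\nu=1$, so this
addition absorbs the bounded errors. After normalization we obtain
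\eqref{major}.

\medskip
\textbf{Step 3. Sufficiency of \eqref{crit1}.}
For $r>2$, every $L^r$-Lebesgue point is an $L^2$-Lebesgue point. We may
therefore assume that $r\leq2$, so that $2\leq p=r'<q$. Put
$\Psi(t)=\Phi(\varepsilon t)$. For finitely many numbers
$c_1,c_2,\ldots\in[0,1]$, we have
\begin{equation}
 \Psi\Bigl(\frac12\sum_ic_i\Bigr)\lesssim\sum_ic_i^p\,\frac{\Psi(i)}i.
 \label{num}
\end{equation}
To prove this, let $h=\frac12\sum_ic_i>0$. The terms with $i\leq h$ add up to
at most $h$. By H\"older's inequality,
\begin{equation*}
 h^p\leq\Bigl(\sum_{i>h}c_i\Bigr)^p
 \leq\Bigl(\sum_{i>h}i^{-\frac{q-1}{p-1}}\Bigr)^{p-1}\sum_{i>h}c_i^pi^{q-1}
 \lesssim h^{p-q}\sum_{i>h}c_i^pi^{q-1}.
\end{equation*}
Multiplying by $\Psi(h)/h^p$ and using $\Psi(h)/h^q\leq\Psi(i)/i^q$ for $i>h$,
we get \eqref{num}.

On the intervals of $\D$ containing a given $n$, the function $\ell$ takes each
of the values $1,2,\ldots,1+\lfloor\log_2n\rfloor$ once. Hence \eqref{major}
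and \eqref{num} give, for $\|\varphi\|_{(r)}\leq1$,
\begin{equation*}
 \int\Phi\Bigl(\frac{\varepsilon|L_n\varphi|}{2C_1}\Bigr)\,d\mu_N(n)
 \lesssim\sum_{j\geq0}\sum_{I\in\D_j}c_I^p\,
 \frac{\Psi(\ell(I))}{\ell(I)}\mu_N(I)\leq B,
\end{equation*}
where $B$ is the supremum in \eqref{crit1}. Let $0<\theta<1$. Since
$\Phi(\theta t)\leq\theta^q\Phi(t)$, it follows that
\begin{equation*}
 \int\Phi(|L_n\varphi|)\,d\mu_N(n)\lesssim\theta^qB
 \qquad\text{whenever}\qquad
 \|\varphi\|_{(r)}\leq\frac{\theta\varepsilon}{2C_1}.
\end{equation*}
Apply this to the function in \eqref{approx}. The finitely many terms with
$a_k<n_0$ contribute $o(1)$ to the means, uniformly in $x$ if $f$ is
continuous. Letting $\theta\to0$ proves (a) and (b).

\medskip
\textbf{Step 4. Selection of scales.}
We turn to necessity. Fix $\mu=\mu_N$ and $\varepsilon>0$, and again write
$\Psi(t)=\Phi(\varepsilon t)$. In this step and the next, we find
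$\varphi\in C_0$ with $\|\varphi\|_\infty\leq1$ and
\begin{equation}
 \sum_{j\geq0}\max_{I\in\D_j}\frac{\Psi(\ell(I))}{\ell(I)}\mu(I)
 \leq\Psi(\ell_0)+8\int\Psi(C_2|L_n\varphi|)\,d\mu(n).
 \label{lower}
\end{equation}
Here $C_2$ and the integer $\ell_0$ are absolute constants, chosen in Step 5.

Intervals with the same value of $\ell$ are disjoint, and $\Psi(t)/t$ is
nondecreasing. So the intervals with $\ell(I)\leq\ell_0$ contribute at most
$\Psi(\ell_0)$. Let $v_j$ be the maximum in \eqref{lower} restricted to
$\ell(I)>\ell_0$. Only finitely many $v_j$ are positive. For each of them
choose a maximizing interval $I_j$, and put
\begin{equation*}
 m_j=\ell(I_j),\qquad B_j=\{j,j+1,\ldots,j+m_j-1\}.
\end{equation*}

We use the selection rule of C\'ordoba and Fefferman \cite{CF}. Examine the
indices in order of nonincreasing $v_j$. Let $E_j$ be the part of $B_j$ not
covered by the sets $B_i$ selected earlier, and select $j$ if
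$\#E_j\geq m_j/2$. Denote the set of selected indices by $\Lambda$. The sets
$E_j$, $j\in\Lambda$, are disjoint.

For $\tau>0$, let $U_\tau$ be the union of the $E_j$ with $j\in\Lambda$ and
$v_j>\tau$. It equals the union of the corresponding $B_j$. Whenever
$v_j>\tau$, at least half of $B_j$ lies in $U_\tau$, whether or not $j$ was
selected. Take the least $j$ with $v_j>\tau$, then the least such index to the
right of $B_j$, and so on. This covers $\{j:v_j>\tau\}$ by disjoint sets $B_j$,
whence $\#\{j:v_j>\tau\}\leq2\,\#U_\tau$. Integration in $\tau$ gives
\begin{equation}
 \sum_jv_j\leq2\sum_{j\in\Lambda}v_j\,\#E_j
 \leq2\sum_{j\in\Lambda}\Psi(m_j)\mu(I_j).
 \label{select}
\end{equation}

\medskip
\textbf{Step 5. The test function.}
Fix a nonzero continuous function $\chi$ supported in $[1/2,1]$, with
$0\leq\chi\leq1$. By continuity and the Riemann--Lebesgue lemma,
\begin{equation*}
 \kappa=\inf_{\lambda\geq1}\int_{1/2}^1\chi(u)\sin^2(\lambda u)\frac{du}u>0.
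\end{equation*}
For $j\in\Lambda$, let $n_j$ be the left endpoint of $I_j$, and set
\begin{equation*}
 \phi_j(t)=\sin(n_jt)\sum_{i\in E_j}\chi(2^it).
\end{equation*}
This function is supported in $[0,2^{-j}]$, and $n_j\geq2^i$ for all
$i\in E_j$. If $n\in I_j$, then $|\sin nt-\sin n_jt|\leq2^jt$. Consequently,
\begin{equation*}
 \int_0^\pi\phi_j(t)\frac{\sin nt}t\,dt
 \geq\kappa\,\#E_j-1\geq\frac{\kappa m_j}2-1,\qquad n\in I_j.
\end{equation*}
Take $C_2=4\pi/\kappa$. As $m_j>\ell_0$, formula \eqref{sine} shows that, for a
sufficiently large absolute $\ell_0$,
\begin{equation}
 C_2L_n\phi_j\geq m_j,\qquad n\in I_j.
 \label{reson}
\end{equation}

Let $\varphi=\sum_{j\in\Lambda}\xi_j\phi_j$, where the $\xi_j$ are independent
random signs. Since the $E_j$ are disjoint, $\|\varphi\|_\infty\leq1$. Fix $n$
for which $\Lambda_n=\{j\in\Lambda:n\in I_j\}$ is nonempty, and let
$j^*=\min\Lambda_n$. All the sets $B_j$, $j\in\Lambda_n$, end at
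$\lfloor\log_2n\rfloor$, so they lie in $B_{j^*}$. Hence
$\sum_{j\in\Lambda_n}m_j\leq2\sum_{j\in\Lambda_n}\#E_j\leq2m_{j^*}$.
By \eqref{reson}, whatever the other signs are, one of the two values of
$\xi_{j^*}$ gives $C_2|L_n\varphi|\geq m_{j^*}$. Thus
\begin{equation*}
 \sum_{j\in\Lambda_n}\Psi(m_j)\leq2\Psi(m_{j^*})
 \leq4\,\E\,\Psi(C_2|L_n\varphi|).
\end{equation*}
We integrate with respect to $\mu$ and use \eqref{select}. This proves
\eqref{lower} for some choice of signs.

\medskip
\textbf{Step 6. Necessity of \eqref{crit1}.}
Suppose that the means in \eqref{strong} are bounded at $0$ for every
continuous $f$. Each of (a) and (b) implies this. The closed sets
\begin{equation*}
 \Bigl\{\varphi\in C_0:\sup_N\int\Phi(|L_n\varphi|)\,d\mu_N(n)\leq K\Bigr\},
 \qquad K=1,2,\ldots,
\end{equation*}
then cover $C_0$. By Baire's theorem, one of them contains a closed ball, say
with center $\psi$ and radius $\delta>0$. Since
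$|L_n\varphi|\leq\max_\pm|L_n(\psi\pm\varphi)|$, we get
\begin{equation*}
 \sup_N\int\Phi(|L_n\varphi|)\,d\mu_N(n)\leq2K
 \qquad(\varphi\in C_0,\ \|\varphi\|_\infty\leq\delta).
\end{equation*}
Now \eqref{lower} yields \eqref{crit1} with $\varepsilon=\delta/C_2$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

\begin{proof}
Let $\sigma$ be a finitely supported positive measure on the positive integers,
with total mass $\|\sigma\|$. Put
\begin{equation*}
 e_j(\sigma)=\Bigl(\sum_{I\in\D_j}\sigma(I)^2\Bigr)^{1/2},\qquad
 A(\sigma)=\sum_{j\geq0}e_j(\sigma),
\end{equation*}
and let $A_q(\mu)$ be the maximum of $A(g\mu)$ over all $g\geq0$ with
$\|g\|_{L^{q'}(\mu)}\leq1$. We shall prove that each of (a), (b) and (c) is
equivalent to
\begin{equation}
 \sup_NA_q(\mu_N)<\infty.
 \label{Aq}
\end{equation}

\medskip
\textbf{Step 1. Equivalence of \eqref{Aq} and (c).}
For $q=1$ there is nothing to prove, as $A_1(\mu)=A(\mu)$. Let $1<q\leq2$, and
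note that $s'=q'/2$. Write $\mu=\mu_N$ and $W=W_{N,w}$, and take all norms with
respect to $\mu$. We show that
\begin{equation}
 q^{-2}A_q(\mu)^2\leq\inf_w\|W\|_s\leq s'A_q(\mu)^2.
 \label{AW}
\end{equation}
The argument combines the dyadic Carleson embedding theorem, in a form familiar
from trace inequalities (see \cite{COV}), with a choice of weights of the kind
used in Maurey's factorization theorem. Let $g_I$ be the $\mu$-average of $g$
over $I$, and let $Mg(n)=\max_{I\ni n}g_I$. Intervals of measure zero are
omitted. Doob's inequality says that $\|Mg\|_p\leq p'\|g\|_p$ for
$1<p\leq\infty$.

Write $\alpha_I=\mu(I)^2/w_j$ for $I\in\D_j$. By the Cauchy--Schwarz
inequality, $A(g\mu)^2\leq\sum_I\alpha_Ig_I^2$. Grouping the intervals with
$g_I^2>\tau$ under the maximal ones, we find
\begin{equation*}
 \sum_{I:\,g_I^2>\tau}\alpha_I\leq\int_{\{(Mg)^2>\tau\}}W\,d\mu.
\end{equation*}
Hence $A(g\mu)^2\leq\int(Mg)^2W\,d\mu\leq q^2\|g\|_{q'}^2\|W\|_s$. This is the
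first inequality in \eqref{AW}.

For $h\geq0$, put $\Gamma_j(h)=e_j(\sqrt h\,\mu)^2$. Each $\Gamma_j$ is
homogeneous of degree one, and it is superadditive by Minkowski's inequality.
Choose $h_0$ with $\|h_0\|_{s'}\leq1$ and
$\sum_j\Gamma_j(h_0)^{1/2}=A_q(\mu)$. For $h\geq0$ with $\|h\|_{s'}\leq1$ and
$\tau\geq0$, we have
\begin{equation*}
 \sum_j\bigl(\Gamma_j(h_0)+\tau\Gamma_j(h)\bigr)^{1/2}
 \leq\sum_j\Gamma_j(h_0+\tau h)^{1/2}\leq A_q(\mu)\sqrt{1+\tau},
\end{equation*}
with equality at $\tau=0$. Taking $h=1$ and $\tau\to0$ shows that
$\Gamma_j(h_0)>0$ for $0\leq j\leq\log_2a_N$. Set
$w_j=\Gamma_j(h_0)^{1/2}/A_q(\mu)$. Comparison of the derivatives at $\tau=0$
gives, for all $h\geq0$,
\begin{equation}
 \sum_j\frac{\Gamma_j(h)}{w_j}\leq A_q(\mu)^2\|h\|_{s'}.
 \label{weights}
\end{equation}
Partition the support of $\mu$ into sets $Y_J\subset J$ such that the maximum
defining $W$ is attained at $J$ on $Y_J$. Given $u\geq0$ with
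$\|u\|_{s'}\leq1$, put
\begin{equation*}
 \lambda_J=\frac1{\mu(J)}\int_{Y_J}u\,d\mu,\qquad
 h=\sum_J\lambda_J\mathbf 1_J.
\end{equation*}
Then $\int hv\,d\mu\leq\int u\,Mv\,d\mu$ for all $v\geq0$, so
$\|h\|_{s'}\leq s'$. Also, $h\geq\sum_{J\supset I}\lambda_J$ on $I$. By
\eqref{weights},
\begin{equation*}
 \int uW\,d\mu=\sum_I\alpha_I\sum_{J\supset I}\lambda_J
 \leq\sum_j\frac{\Gamma_j(h)}{w_j}\leq s'A_q(\mu)^2.
\end{equation*}
The second inequality in \eqref{AW} follows by duality.

\medskip
\textbf{Step 2. Sufficiency of \eqref{Aq}.}
By \eqref{major} with $r=2$ and the Cauchy--Schwarz inequality,
$\int|L_n\varphi|\,d\sigma(n)\leq C_1A(\sigma)\|\varphi\|_{(2)}$. Therefore
\begin{equation*}
 \|L_n\varphi\|_{L^q(\mu_N)}\leq C_1A_q(\mu_N)\|\varphi\|_{(2)}.
\end{equation*}
In view of \eqref{approx}, condition \eqref{Aq} implies (a). It also implies
uniform convergence along $(a_k)$ for continuous $f$.

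To obtain (b), we check that \eqref{Aq} passes to $(b_k)$. Choose an integer
$d\geq0$ with $2^{-d}\leq\Delta b_k/\Delta a_k\leq2^d$ for all $k\geq1$. Let
$\sigma$ and $\sigma'$ put the same masses at $a_k$ and at $b_k$, respectively.
Fix $j$, and let $i=\max(j-d,0)$. If $b_k\geq2^j$, then $a_k\geq2^i$. Call
$I\in\D_i$ and $I'\in\D_j$ linked if $a_k\in I$ and $b_k\in I'$ for some $k$.
The map $a_k\mapsto b_k$ is bi-Lipschitz, so the number of intervals linked to
a given one is bounded in terms of $d$. Thus $e_j(\sigma')\leq C(d)e_i(\sigma)$,
and $A(\sigma')\leq(d+1)C(d)A(\sigma)$.

\medskip
\textbf{Step 3. Necessity at Lebesgue points.}
Put $K(t)=\int\sin nt\,d\sigma(n)$. From
$\int_0^\infty(1+u^2)^{-1}\cos\xi u\,du=\frac\pi2e^{-|\xi|}$ we obtain
\begin{equation}
 \int_0^\infty K(t)^2\frac{2^j\,dt}{1+4^jt^2}
 =\frac\pi4\iint\bigl(e^{-|n-m|/2^j}-e^{-(n+m)/2^j}\bigr)
 \,d\sigma(n)\,d\sigma(m).
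 \label{Poisson}
\end{equation}
The last integrand is nonnegative. It is at least $e^{-1}-e^{-2}$ when $n$ and
$m$ lie in the same member of $\D_j$. For $i\geq0$, set
\begin{equation*}
 T_i=(\pi2^{-i-1},\pi2^{-i}],\qquad
 \beta_i=\Bigl(2^i\int_{T_i}K^2\Bigr)^{1/2}.
\end{equation*}
Splitting the left side of \eqref{Poisson} over the $T_i$ and $(\pi,\infty)$,
we get
\begin{equation*}
 e_j(\sigma)^2\lesssim\sum_{i\geq0}2^{-|i-j|}\beta_i^2+2^{-j}\|\sigma\|^2.
\end{equation*}
Hence $A(\sigma)\lesssim\sum_i\beta_i+\|\sigma\|$.

Let $\varphi=\sum_{i\leq i_0}\beta_i^{-1}K\mathbf 1_{T_i}$, omitting any terms
with $\beta_i=0$. Then $\varphi\in X_2$, $\|\varphi\|_{(2)}\lesssim1$, and
$\int_0^\pi\varphi K\,dt/t\geq\pi^{-1}\sum_{i\leq i_0}\beta_i$. Letting
$i_0\to\infty$ and using \eqref{sine}, we conclude that
\begin{equation}
 A(\sigma)\lesssim\|\sigma\|+
 \sup_{\varphi\in X_2,\ \|\varphi\|_{(2)}\leq1}
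 \Bigl|\int L_n\varphi\,d\sigma(n)\Bigr|.
 \label{dual}
\end{equation}
If (a) holds, the uniform boundedness principle gives
$\|L_n\varphi\|_{L^q(\mu_N)}\leq C\|\varphi\|_{(2)}$ on $X_2$, with $C$
independent of $N$. Now \eqref{dual} with $\sigma=g\mu_N$ and H\"older's
inequality prove \eqref{Aq}. For $q=1$ only $g=1$ is needed, so it is enough to
assume \eqref{ordinary}.

\medskip
\textbf{Step 4. A random change of the gaps.}
Let $0<\eta\leq1$. We claim that for every $\sigma$ there is a Lipschitz
function $\psi$ on $[0,\infty)$, with $\psi(0)=0$ and $0\leq\psi'\leq\eta$
almost everywhere, such that
\begin{equation}
 \int_0^\pi\Bigl|\int\sin\bigl((n+\psi(n))t\bigr)\,d\sigma(n)\Bigr|\frac{dt}t
 \gtrsim\eta A(\sigma).
 \label{perturb}
\end{equation}

We begin with the usual construction of principal intervals. Put into a family
$\mathcal S$ all intervals $[2^j,2^{j+1})$ of positive mass. Whenever
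$P\in\mathcal S$, add the maximal intervals $I\in\D$ with $I\subset P$ and
$\sigma(I)/|I|>2\sigma(P)/|P|$. Their total length is at most $|P|/2$. The
resulting family is finite, and for every interval $V$
\begin{equation}
 \sum_{P\in\mathcal S,\ P\subset V}|P|\leq2|V|.
 \label{packing}
\end{equation}
Put $z_i=\bigl(\sum_{P\in\mathcal S\cap\D_i}\sigma(P)^2\bigr)^{1/2}$. If
$P\in\D_i$ is the smallest member of $\mathcal S$ containing $I\in\D_j$, then
$\sigma(I)\leq2^{1+j-i}\sigma(P)$. It follows that
\begin{equation}
 e_j(\sigma)^2\leq2\sum_{i\geq j}2^{j-i}z_i^2,
 \qquad\text{and so}\qquad A(\sigma)\lesssim\sum_iz_i.
 \label{principal}
\end{equation}

Let $P^-$ and $P^+$ be the left and right neighbors of $P$ of the same length.
They lie in $[0,\infty)$. Write $3V$ for the concentric triple of an interval
$V$. We choose pairwise disjoint measurable sets $Z_P^\pm\subset P^\pm$ of
measure $|P|/20$, treating the $P\in\mathcal S$ in order of increasing length.
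This is possible. Indeed, a previously chosen set meeting $P^\pm$ belongs to
some $P'\subset3P^\pm$, and by \eqref{packing} such sets have total measure at
most $12|P|/20$. Define
\begin{equation*}
 u_P(x)=\int_0^x\bigl(\mathbf 1_{Z_P^-}-\mathbf 1_{Z_P^+}\bigr),\qquad
 \psi(x)=\frac\eta2\Bigl(x+\sum_{P\in\mathcal S}\xi_Pu_P(x)\Bigr),
\end{equation*}
with independent random signs $\xi_P$. Then $0\leq\psi'\leq\eta$. The function
$u_P$ vanishes outside $3P$ and satisfies $0\leq u_P\leq|P|/20$, with
$u_P=|P|/20$ on $P$.

Fix $i$. Choose $\mathcal S_i\subset\mathcal S\cap\D_i$ whose members have
disjoint triples and satisfy $\sum_{P\in\mathcal S_i}\sigma(P)^2\geq z_i^2/3$.
Condition on the signs $\xi_P$ with $P\notin\mathcal S_i$. Let $y(x)$ be
$x+\psi(x)$ with the terms indexed by $\mathcal S_i$ deleted. Its Lipschitz
constant is at most $2$. By the addition formula, the inner integral in
\eqref{perturb} equals
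\begin{equation*}
 H(t)+\sum_{P\in\mathcal S_i}\xi_PH_P(t),\qquad
 H_P(t)=\int_{3P}\cos(ty(n))\sin\frac{\eta tu_P(n)}2\,d\sigma(n),
\end{equation*}
where $H$ does not depend on the remaining signs. Put
\begin{equation*}
 \kappa_1=\inf_{\lambda\geq0}\int_{1/2}^1|\cos\lambda u|\frac{du}u>0,\qquad
 \gamma=\frac{\kappa_1}8,\qquad T_i'=(\gamma2^{-i-1},\gamma2^{-i}].
\end{equation*}
Let $y_P$ be the value of $y$ at the left endpoint of $P$. For $t\in T_i'$ and
$n\in3P$, we have $|\cos(ty(n))-\cos(ty_P)|\leq4\gamma$. The sine in $H_P(t)$
is then nonnegative, and it is $\gtrsim\eta$ for $n\in P$. Hence
\begin{equation*}
 \int_{T_i'}|H_P(t)|\frac{dt}t
 \gtrsim\eta\sigma(P)\int_{T_i'}\bigl(|\cos(ty_P)|-4\gamma\bigr)_+\frac{dt}t
 \geq\frac{\kappa_1}2\eta\sigma(P).
\end{equation*}
By symmetry and the inequalities of Khinchin and Minkowski,
\begin{equation*}
 \E\int_{T_i'}\Bigl|H+\sum_{P\in\mathcal S_i}\xi_PH_P\Bigr|\frac{dt}t
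 \gtrsim\int_{T_i'}\Bigl(\sum_{P\in\mathcal S_i}H_P^2\Bigr)^{1/2}\frac{dt}t
 \gtrsim\eta z_i.
\end{equation*}
We now remove the conditioning and sum over $i$. The $T_i'$ are disjoint, so
\eqref{principal} gives \eqref{perturb} for some choice of signs.

\medskip
\textbf{Step 5. Construction of a divergent sequence.}
Suppose that \eqref{Aq} fails. We construct $(b_k)$ in stages $l=1,2,\ldots$,
so that the terms added at stage $l$ satisfy
\begin{equation}
 \Delta a_k\leq\Delta b_k\leq(1+1/l)\Delta a_k+1\leq3\Delta a_k.
 \label{gaps}
\end{equation}
Assume that $b_0=0,b_1,\ldots,b_m$ have been defined before stage $l$. Choose
$N>m$ and $g\geq0$ with $\|g\|_{L^{q'}(\mu_N)}\leq1$ for which $A(g\mu_N)$ is
as large as required below. If $q=1$, take $g=1$. Apply Step 4 to
$\sigma=g\mu_N$ with $\eta=1/l$, and set
\begin{equation*}
 \Delta b_k=\Delta a_k+\lfloor\psi(a_k)\rfloor-\lfloor\psi(a_{k-1})\rfloor,
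 \qquad m<k\leq N.
\end{equation*}
Then \eqref{gaps} holds, and $|b_k-a_k-\psi(a_k)|\leq2a_m+1$ for all $k\leq N$.
Since $|\sin ut-\sin vt|\leq|u-v|t$ and $\|\sigma\|\leq1$, estimate
\eqref{perturb} gives
\begin{equation*}
 \int_0^\pi\Bigl|\frac1N\sum_{k=1}^Ng(a_k)D_{b_k}(t)\Bigr|\,dt
 \geq\frac clA(g\mu_N)-C(a_m+1),
\end{equation*}
with absolute constants $c,C>0$. We choose $N$ and $g$ so that the right side
exceeds $l$.

The functionals $N^{-1}\sum_{k\leq N}g(a_k)L_{b_k}$ obtained at the successive
stages have unbounded norms on $C_0$. They are therefore unbounded at some
$\varphi\in C_0$. By H\"older's inequality, the corresponding continuous
function has unbounded strong means of order $q$ along $(b_k)$ at $x=0$. For
$q=1$, its ordinary means are unbounded as well. Thus (b) fails.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

\begin{proof}
\textbf{Step 1. The blocks.}
For $m\geq1$, define numbers depending on $m$ by
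\begin{equation*}
 \lambda_k=7+\Bigl\lceil\frac{2^{k/2}}{\sqrt m}\Bigr\rceil,\qquad
 Q_{m+1}=1,\qquad Q_k=2^{\lambda_k}Q_{k+1}\qquad(1\leq k\leq m).
\end{equation*}
Then $\lambda_k\geq8$, and
\begin{equation}
 \sum_{k=1}^m\lambda_k2^{-k/2}\geq\sqrt m,\qquad
 \Bigl(\sum_{k=1}^m\lambda_k^22^{-k}\Bigr)^{1/2}\leq9.
 \label{l1l2}
\end{equation}
Block $m$ consists of the $2^m$ integers
\begin{equation*}
 n(x)=2Q_1+x_1Q_1+\cdots+x_mQ_m,\qquad x\in\{0,1\}^m.
\end{equation*}
It lies in $[2Q_1,4Q_1)$. Let $\nu_m$ be the uniform probability measure on it.
The number $\lambda_{k+1}$ of block $m+1$ is at least the number $\lambda_k$ of
block $m$. Hence $Q_1$ grows by a factor of at least $2^8$ from one block to
the next.

Let $(a_k)$ enumerate the union of the blocks. All elements of block $m$ are
multiples of $Q_m=2^{\lambda_m}$, which tends to infinity with $m$. Therefore
$\Delta a_k\to\infty$.

\medskip
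\textbf{Step 2. The sequence $(b_k)$.}
Suppose that $Q_{k+1}<2^j\leq Q_k$. Then $n(x)$ and $n(x')$ lie in the same
member of $\D_j$ exactly when $x$ and $x'$ agree in their first $k$
coordinates. Thus $e_j(\nu_m)=2^{-k/2}$ for these $\lambda_k$ values of $j$,
and \eqref{l1l2} gives $A(\nu_m)\geq\sqrt m$.

If $a_N$ is the last term of block $m$, then $\mu_N\geq\nu_m/2$. Hence
\eqref{crit2} fails. Step 5 of the preceding proof, with $q=1$, produces a
sequence $(b_k)$ satisfying (c). Part (a) follows from \eqref{gaps}, since
$\Delta a_k\to\infty$.

\medskip
\textbf{Step 3. An estimate for periodic sums.}
Fix $m$. Expectations and $L^2$ norms now refer to the uniform probability on
$\{0,1\}^m$, and $\Mean F$ denotes the mean of a periodic function $F$. For a
real function $g$ on $\{0,1\}^m$ and $0\leq k\leq m$, put
\begin{equation*}
 V_kg(t)=\E\,g(x)e^{it(x_1Q_1+\cdots+x_kQ_k)}.
\end{equation*}
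This function has period $2\pi/Q_k$ for $k\geq1$, and $V_0g$ is constant. If
$g$ depends only on $x_1,\ldots,x_k$, Parseval's identity gives
\begin{equation}
 \Mean|V_kg|\leq2^{-k/2}\|g\|_2.
 \label{Pars}
\end{equation}

Write a general $g$ as the sum $g_0+\cdots+g_m$ of its martingale differences,
so that $g_0+\cdots+g_k=\E(g\mid x_1,\ldots,x_k)$. Then
\begin{equation*}
 V_kg=\sum_{l=0}^kV_kg_l,\qquad
 |V_kg_l(t)|=|V_{k-1}g_l(t)|\,|\cos(Q_kt/2)|\quad(l<k).
\end{equation*}
The function $V_{k-1}g_l$ is invariant under translation by $2\pi/(256Q_k)$.
For every real $u$,
\begin{equation*}
 \frac1{256}\sum_{v=0}^{255}\Bigl|\cos\Bigl(u+\frac{\pi v}{256}\Bigr)\Bigr|
 \leq\frac2\pi+\frac\pi{256}<\frac23.
\end{equation*}
Averaging over these translations yields
$\Mean|V_kg_l|\leq\frac23\Mean|V_{k-1}g_l|$. Together with \eqref{Pars}, this
gives
\begin{equation*}
 \Mean|V_kg|\leq2^{-k/2}\sum_{l=0}^k\rho^{k-l}\|g_l\|_2,
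 \qquad\rho=\frac{2\sqrt2}3<1.
\end{equation*}
Since $\sum_l\|g_l\|_2^2=\|g\|_2^2$, the Cauchy--Schwarz and Young inequalities
and \eqref{l1l2} imply
\begin{equation}
 \sum_{k=1}^m\lambda_k\Mean|V_kg|\leq\frac9{1-\rho}\|g\|_2.
 \label{orth}
\end{equation}

\medskip
\textbf{Step 4. Convergence along $(a_k)$.}
Let $K_g(t)=\E\,g(x)\sin(n(x)t)$. We show that, uniformly in $m$,
\begin{equation}
 \int_0^\pi|K_g(t)|\frac{dt}t\lesssim\|g\|_2.
 \label{Kg}
\end{equation}
The ranges $t\leq1/Q_1$ and $t\geq1$ are covered by the bound
$|K_g(t)|\leq\min(4Q_1t,1)\|g\|_2$.

Let $1\leq k\leq m$ and $1/Q_k\leq t\leq1/Q_{k+1}$. For
$z=(x_{k+1},\ldots,x_m)$, denote by $g^z$ the function of $x_1,\ldots,x_k$
obtained from $g$ by fixing $z$. Since
$x_{k+1}Q_{k+1}+\cdots+x_mQ_m<2Q_{k+1}$, we have
\begin{equation*}
 |K_g(t)|\leq|V_kg(t)|+2Q_{k+1}t\,\E_z|V_kg^z(t)|.
\end{equation*}
If $F\geq0$ has period $2\pi/Q_k$ and $T\geq1/Q_k$, then
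$\int_T^{2T}F\,dt/t\leq(1+2\pi)\Mean F$. We apply this on each of the
$\lambda_k$ dyadic pieces of the range. The factors $Q_{k+1}T$ have a bounded
sum, so \eqref{Pars} gives
\begin{equation*}
 \int_{1/Q_k}^{1/Q_{k+1}}|K_g(t)|\frac{dt}t
 \lesssim\lambda_k\Mean|V_kg|+2^{-k/2}\|g\|_2.
\end{equation*}
Summing over $k$ and using \eqref{orth}, we obtain \eqref{Kg}.

By \eqref{sine}, \eqref{Kg} and duality,
$\|L_n\varphi\|_{L^2(\nu_m)}\lesssim\|\varphi\|_\infty$ for all $m$. If $a_N$
lies in block $m$, then $N\geq2^{m-1}$ and
$\mu_N\leq2^{1-m}\sum_{l=1}^m2^l\nu_l$. Consequently,
\begin{equation*}
 \frac1N\sum_{k=1}^N|S_{a_k}f(x)-f(x)|^2\lesssim\|f\|_\infty^2
\end{equation*}
for all $N$ and $x$. Part (b) follows because trigonometric polynomials are
dense in $C(\mathbb T)$.
\end{proof}

\begin{remark}
For $1\leq q\leq2$, we do not obtain an explicit criterion for uniform
convergence along a single sequence. By Theorem~\ref{thm3}, such a criterion
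would have to distinguish between sequences with asymptotically equal gaps.
\end{remark}

\end{document}
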